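# A short proof of effective light dynamics in slowly modulated photonic crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Lein proved that an isolated family of Bloch bands of a slowly modulated photonic crystal carries an almost invariant subspace of physical fields. On this subspace an effective operator generates the Maxwell dynamics to all orders in the modulation parameter. We give a short, elementary proof under the same hypotheses, with a single recursion. The projection and the intertwining unitary are exact quantizations of symbols, and the reality condition holds exactly.

## 1. Previous work and what is new

We prove the main theorem of De Nittis and Lein [1, Theorem 5.1], together with the reduction theorem on which it rests [1, Theorem 3.1]. To my knowledge, theirs is the only earlier proof. It adapts the space-adiabatic perturbation theory of Nenciu–Sordoni [3] and Panati–Spohn–Teufel [4, 5].

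Recent work treats neighbouring problems but does not contain this theorem. Cornean, Peluso and Thorn [6] give an elementary construction of almost invariant projections for bounded discrete magnetic operators, restoring idempotency by a Riesz integral at each step. Bal, Cazeaux, Massatt and Quinn [7] treat matrix-valued symbols and wave packets concentrated at one quasi-momentum.

Our starting point is classical: conjugate by an exponential to remove an off-diagonal block. The idea is associated with Schrieffer and Wolff [8]. Related order-by-order decouplings of pseudodifferential systems are due to Taylor [9] and Littlejohn–Flynn [10]. Teufel [11] and Marcelli–Monaco [12] use the exponential form for systems with a global spectral gap. The lattice form of the Weyl product is also classical, and the argument for triviality of the Bloch bundle is Panati's [13].

The contribution here is a complete proof along these lines for the Maxwell operator, which is unbounded in both directions and has rough coefficients, an infinite-dimensional kernel and only local gaps. The proof makes the following replacements.

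| In [1] | Here |
|---|---|
| Equivariant pseudodifferential calculus and the Calderón–Vaillancourt theorem | Matrix multiplication and the triangle inequality |
| Construction, estimation and patching of local Moyal resolvents, then a second recursion for the unitary | One global recursion |
| Riesz and Sz.-Nagy corrections to obtain a true projection and a true unitary | Not needed |
| Kuiper's theorem and the Oka–Grauert principle | One reflection, built from gradient fields |
| Helffer–Sjöstrand calculus of symbols for the source-free condition | A Neumann series |
| Symmetry of Moyal resolvents and contours for reality | Taking real parts |

Sections 3–5 contain the proof and use only textbook facts. Section 6 translates the result into the notation of [1].

## 2. Setting and theorem

**The operator.** Let $\Gamma\subset\mathbb R^3$ be a lattice. Let $w=\operatorname{diag}(\varepsilon,\mu)$ be measurable, $\Gamma$-periodic and Hermitian, with $c\le w\le c^{-1}$ for some $c>0$. Let $\tau_\varepsilon,\tau_\mu\in C_b^\infty(\mathbb R^3)$ have positive lower bounds. For $0<\lambda\le1$ put
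$$
\tau=\tau_\varepsilon\tau_\mu,\qquad T=\operatorname{diag}\big(\tau_\varepsilon(\lambda x),\tau_\mu(\lambda x)\big),\qquad \operatorname{Rot}(E,H)=(i\operatorname{curl}H,\,-i\operatorname{curl}E).
$$
Let $\mathcal H$ and $\mathcal H_\lambda$ be $L^2(\mathbb R^3;\mathbb C^6)$ with the weights $w$ and $T^{-2}w$, respectively. By Fourier transformation, $\operatorname{Rot}$ is self-adjoint in unweighted $L^2$ on its maximal domain $\mathfrak D$. Hence $M_0=w^{-1}\operatorname{Rot}$ is self-adjoint in $\mathcal H$, and the modulated Maxwell operator $\mathbf M_\lambda=T^2M_0$ is self-adjoint in $\mathcal H_\lambda$.

The map $T:\mathcal H\to\mathcal H_\lambda$ is unitary, preserves $\mathfrak D$, and commutes with complex conjugation $C$. We therefore work in $\mathcal H$ with
$$
M:=T^{-1}\mathbf M_\lambda T=TM_0T=\tau(\lambda x)M_0+\lambda K. \tag{1}
$$
Here $K(E,H)=w^{-1}(i\tau_\varepsilon\nabla\tau_\mu\times H,\,-i\tau_\mu\nabla\tau_\varepsilon\times E)$, with the modulation functions and their gradients evaluated at $\lambda x$.

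Let $G$ be the orthogonal projection onto $\ker M$. The kernel of $\mathbf M_\lambda$ consists of the gradient fields, and its orthogonal complement consists of the source-free fields. Thus $Tf$ is source-free exactly when $Gf=0$.

**Bloch decomposition.** Fix an open fundamental parallelepiped $\Omega$. Let $\mathfrak h=L^2(\Omega;\mathbb C^6)$ with weight $w$, and let $\mathbb B=\mathbb R^3/\Gamma^*$ with normalized measure. The formulas
$$
f_\gamma(y)=f(\gamma+y),\qquad \hat f(k)=\sum_{\gamma\in\Gamma} e^{-ik\cdot\gamma}f_\gamma
$$
identify $\mathcal H=\ell^2(\Gamma;\mathfrak h)=L^2(\mathbb B;\mathfrak h)$. The operator $M_0$ has the self-adjoint fibres
$$
m(k)=e^{ik\cdot y}M_0(k)e^{-ik\cdot y},\qquad k\in\mathbb B,
$$
where $M_0(k)$ is obtained by replacing $\nabla$ with $\nabla+ik$ and imposing periodic boundary conditions. Since $M_0(k)-M_0(0)$ is bounded and linear in $k$, the resolvent of $m(k)$ is norm-smooth in $k$.

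**Hypotheses.** We always assume:

**(G)** There are continuous functions $\omega_1,\dots,\omega_\nu$ on $\mathbb B$ such that, for each $k$, the $\omega_j(k)$ are isolated eigenvalues of $m(k)$, each listed with its full multiplicity.

The Gap Condition of [1] implies (G). That condition is phrased in terms of the band picture [2, Theorems 1.4 and 3.4]: the nonzero spectrum of $m(k)$ is discrete, it is listed by continuous bands, and only the "ground state" bands ever vanish. The condition selects finitely many bands that are separated from the others and are not ground state bands.

Write $\Sigma(k)=\{\omega_1(k),\dots,\omega_\nu(k)\}$. Let $p(k)$ be the corresponding spectral projection and put $q=1-p$. Observe that
$$
(\nabla\phi,0)\in\ker m(k)\qquad\text{for all }\phi\in C_c^\infty(\Omega)\text{ and all }k. \tag{2}
$$
So $0$ has infinite multiplicity, and therefore $0\notin\Sigma(k)$. We shall also consider two further conditions.

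**(F)** The Bloch bundle is trivial: there are isometries $\psi(k):\mathbb C^\nu\to\mathfrak h$, smooth on $\mathbb B$, with $\psi\psi^*=p$.

**(R)** The weight $w$ is real and $\Sigma(-k)=-\Sigma(k)$.

**Symbols.** Let $\mathcal S$ be the space of smooth maps $a:[0,1]\times\mathbb R^3\times\mathbb B\to\mathcal B(\mathfrak h)$ that are bounded together with all derivatives. Write $a=\sum_{\alpha\in\Gamma}a_\alpha(\lambda,r)e^{-ik\cdot\alpha}$ and define
$$
(\operatorname{Op}(a)f)_\gamma=\sum_{\gamma'\in\Gamma}a_{\gamma-\gamma'}\Big(\lambda,\ \lambda\frac{\gamma+\gamma'}2\Big)f_{\gamma'}. \tag{3}
$$
This is the Weyl quantization $a(\lambda,i\lambda\nabla_k,k)$, written in Fourier coefficients. Let $\mathcal A$ be the set of operator families $(\operatorname{Op}(a))_{0<\lambda\le1}$ with $a\in\mathcal S$. We call $a|_{\lambda=0}$ the principal symbol.

**Theorem.** *Assume (G). There is an orthogonal projection $\Pi\in\mathcal A$, with principal symbol $p$ and range in $\mathfrak D$, such that $M_{\rm eff}:=\Pi M\Pi$ belongs to $\mathcal A$ and the following hold.*

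**(a)** *For every $n$ there is a constant $C_n$ such that, for all $t\in\mathbb R$ and $0<\lambda\le 1$,*
$$
\|[M,\Pi]\|\le C_n\lambda^n,\qquad \|(e^{-itM}-e^{-itM_{\rm eff}})\Pi\|\le C_n\lambda^n|t|.
$$

**(b)** $\|\Pi G\|=O(\lambda^\infty)$.

**(c)** *Assume (F), and let $\pi_{\rm ref}$ be any orthogonal projection of rank $\nu$ in $\mathfrak h$. There are a unitary $U\in\mathcal A$ and a Hermitian symbol $h=\pi_{\rm ref}h\pi_{\rm ref}\in\mathcal S$ with*
$$
U\Pi U^*=1\otimes\pi_{\rm ref},\qquad UM_{\rm eff}U^*=\operatorname{Op}(h).
$$
*The expansion of $h$ in powers of $\lambda$ can be computed recursively to any order.*

**(d)** *Assume (R). Then (F) holds, and $\Pi$ can be chosen so that, in addition, $\Pi$ and $e^{-itM_{\rm eff}}$ commute with $C$.*

## 3. The algebra $\mathcal A$

Congruences modulo $\lambda^n$ will mean congruences modulo $\lambda^n\mathcal A$.

**Lemma 1.**

1. *$\mathcal A$ is a $*$-algebra of uniformly bounded families. If $A\in\mathcal A$ and $f$ is entire, then $f(A)\in\mathcal A$.*
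2. *The map $\sigma(\operatorname{Op}(a))=a|_{\lambda=0}$ is a well-defined $*$-homomorphism with kernel $\lambda\mathcal A$.*
3. *(Borel.) Given $B_1,B_2,\ldots\in\mathcal A$, there is $B\in\mathcal A$ with $B\equiv\sum_{j<n}\lambda^jB_j \pmod{\lambda^n}$ for all $n$. If all $B_j$ commute with $C$, then $B$ can be chosen to commute with $C$.*

*Proof.* (1) Put $|a|_0=\sum_\alpha\sup_{\lambda,r}\|a_\alpha\|$. Let $|a|_\ell$ be the maximum of $|\partial a|_0$ over all derivatives $\partial$ of order at most $\ell$. The decay of Fourier coefficients gives $\|a\|_{C^\ell}\le|a|_\ell\le c_\ell\|a\|_{C^{\ell+4}}$, so $\mathcal S$ is complete for this family of norms.

Each $a_\alpha$ contributes to (3) a shift times a block-diagonal operator. Hence $\|\operatorname{Op}(a)\|\le|a|_0$. Formula (3) also gives $\operatorname{Op}(a)^*=\operatorname{Op}(a^*)$. Matrix multiplication gives $\operatorname{Op}(a)\operatorname{Op}(b)=\operatorname{Op}(a\sharp b)$, where
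$$
a\sharp b=\sum_{\alpha,\beta}a_\alpha\big(\lambda,r+\tfrac\lambda2\beta\big)\,b_\beta\big(\lambda,r-\tfrac\lambda2\alpha\big)\,e^{-ik\cdot(\alpha+\beta)}.
$$
Thus $|a\sharp b|_0\le|a|_0|b|_0$. Termwise differentiation shows that $\partial_r$ and $\partial_k$ obey the Leibniz rule, and that
$$
\partial_\lambda(a\sharp b)=\partial_\lambda a\sharp b+a\sharp\partial_\lambda b+\frac i2\sum_j\big(\partial_{r_j}a\sharp\partial_{k_j}b-\partial_{k_j}a\sharp\partial_{r_j}b\big). \tag{4}
$$
Each differentiation puts at most one derivative on each factor, so $|a\sharp b|_\ell\le C_\ell|a|_\ell|b|_\ell$. Consequently $|a^{\sharp n}|_\ell\le(C_\ell|a|_\ell)^n$, and every entire power series in $a$ converges in $\mathcal S$.

(2) Given $r$, choose $\gamma_\lambda\in\Gamma$ with $\lambda\gamma_\lambda\to r$ as $\lambda\to0$. The $(\gamma_\lambda+\alpha,\gamma_\lambda)$ block of $\operatorname{Op}(a)$ tends to $a_\alpha(0,r)$, so $\sigma$ is well defined. At $\lambda=0$ the product $\sharp$ is the pointwise product. If $a|_{\lambda=0}=0$, then $a/\lambda=\int_0^1(\partial_\lambda a)(s\lambda,r,k)\,ds$ belongs to $\mathcal S$.

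(3) Write $B_n=\operatorname{Op}(b_n)$ and take a real $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. The $C^{n-1}$ norm of $\theta(\lambda/\delta)\lambda^nb_n$ is $O(\delta)$. Choose $\delta=\delta_n$ so that it is at most $2^{-n}$. Then $b=\sum_n\theta(\lambda/\delta_n)\lambda^nb_n$ converges in $\mathcal S$. The difference $b-\sum_{j<n}\lambda^jb_j$ vanishes to order $n$ at $\lambda=0$, so it lies in $\lambda^n\mathcal S$. Take $B=\operatorname{Op}(b)$. The last claim holds because $\theta$ is real. ∎

If $A\in\lambda\mathcal A$ and $f$ is entire, the Taylor remainder $A^{n+1}f_n(A)$, with $f_n$ entire, lies in $\lambda^{n+1}\mathcal A$. Expanding the Taylor polynomial therefore gives, for $Z\in\mathcal A$ and $n\ge1$,
$$
f(A+\lambda^nZ)\equiv f(A)+\lambda^nf'(0)Z\pmod{\lambda^{n+1}}. \tag{5}
$$

**The operators we need belong to $\mathcal A$.** For $f\in C_b^\infty$, multiplication by $f(\lambda x)$ equals $\operatorname{Op}(f(r+\lambda y))$ and has principal symbol $f(r)$. Multiplication by $w^{-1}$ is the quantization of a constant symbol. Hence $\tau(\lambda x)$ and $K$ belong to $\mathcal A$.

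The maps $p$ and $mp$ are smooth. To see this, surround $\Sigma(k_0)$ by small circles that enclose no other spectrum of $m(k_0)$. For $k$ near $k_0$, the Riesz projection of $m(k)$ for these circles is smooth and has rank $\nu$. By continuity the circles still enclose $\Sigma(k)$, so this projection is $p(k)$. Inserting a factor $z$ in the Riesz integral gives $m(k)p(k)$.

Put
$$
\rho=(1+im)^{-1},\qquad R=\operatorname{Op}(\rho)=(1+iM_0)^{-1},\qquad P=\operatorname{Op}(p),\qquad Q=1-P.
$$
These symbols depend only on $k$, so $P$ is an orthogonal projection commuting with $R$. Both $P$ and $R$ map into $\mathfrak D$, and $im\rho=1-\rho$. By (1),
$$
MP,\ MR\in\mathcal A,\qquad \sigma(MP)=\tau mp,\qquad\sigma(MR)=\tau m\rho. \tag{6}
$$

## 4. Decoupling

Let $\mathcal X=\{QRBP:B\in\mathcal A\}$. If $X=QRBP$, then $X$ and $X^*$ map into $\mathfrak D$, and
$$
MX=(MR)QBP\in\mathcal A,\qquad MX^*=(MP)X^*\in\mathcal A. \tag{7}
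$$

**Lemma 2.** *For every $D\in Q\mathcal AP$ there is $Y\in\mathcal X$ with*
$$
QMY-YMP\equiv D\pmod\lambda. \tag{8}
$$

*Proof.* Try $Y=QR\operatorname{Op}(b)P$ with $b=b(r,k)$ and $b=qbp$. By (6) and $im\rho=1-\rho$,
$$
i\,\sigma(QMY-YMP)=\tau\,\Theta b,\qquad\text{where}\quad \Theta b:=b-q\rho\,b\,(p+imp).
$$
The operators $\Theta=\Theta(k)$ on the Banach space $\mathcal B(\mathfrak h)$ are bounded, depend smoothly on $k$, and commute with the map $b\mapsto qbp$.

They are also invertible. Fix $k$ and an orthonormal basis $\varphi_j$ of $\operatorname{ran}p$ with $m\varphi_j=\omega_j\varphi_j$. For any $b\in\mathcal B(\mathfrak h)$,
$$
(\Theta b)q=bq,\qquad(\Theta b)\varphi_j=\big[1-(1+i\omega_j)q\rho\big]\,b\varphi_j.
$$
The operator in brackets equals $1$ on $\operatorname{ran}p$ and $i(m-\omega_j)(1+im)^{-1}$ on $\operatorname{ran}q$. It has a bounded inverse because $\omega_j$ is not in the spectrum of $m|_{\operatorname{ran}q}$. So $\Theta$ is bijective.

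It follows that $\Theta^{-1}$ is smooth on the compact torus $\mathbb B$. Then $b=i\tau^{-1}\Theta^{-1}\sigma(D)$ belongs to $\mathcal S$, satisfies $b=qbp$, and gives (8). ∎

**Proposition 3.** *There is a unitary $V\in1+\lambda\mathcal A$ such that $VP$ maps into $\mathfrak D$ and*
$$
MVP\in MP+\lambda\mathcal A,\qquad \|QV^*MVP\|=O(\lambda^\infty).
$$
*Under (R), $V$ can be chosen to commute with $C$.*

*Proof.* For $X\in\lambda\mathcal X$ put $A=X-X^*$, so that $e^A$ is unitary. Write $e^z=1+z\eta(z)$ with $\eta$ entire. By (7), both $A$ and $MA$ lie in $\lambda\mathcal A$. Thus $e^AP$ maps into $\mathfrak D$, and
$$
Me^AP=MP+(MA)\eta(A)P\in MP+\lambda\mathcal A. \tag{9}
$$
Define the defect
$$
F(X)=Qe^{-A}Me^AP\in Q\mathcal AP.
$$

Now replace $X$ by $X+\lambda^nY$, with $Y\in\mathcal X$ and $n\ge1$, and put $Z=Y-Y^*$. By (5) and (9), modulo $\lambda^{n+1}$ this changes $e^{-A}$ by $-\lambda^nZ$ and changes $Me^AP$ by $\lambda^nMZP$. Since $ZP=Y=QZ$, we obtain
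$$
F(X+\lambda^nY)\equiv F(X)+\lambda^n(QMY-YMP)\pmod{\lambda^{n+1}}. \tag{10}
$$

Start with $X_1=0$. Then $F(X_1)=QMP\in\lambda\mathcal A$, because its principal symbol $\tau qmp$ vanishes. Suppose $F(X_n)\in\lambda^n\mathcal A$. Apply Lemma 2 to $D=-\lambda^{-n}F(X_n)$ to obtain $Y_n=QRB_nP$, and set $X_{n+1}=X_n+\lambda^nY_n$. By (10), $F(X_{n+1})\in\lambda^{n+1}\mathcal A$.

Take $B$ from Lemma 1(3) and put $X=QRBP$. For every $n$ we have $X-X_n\in\lambda^n\mathcal X$, so (10) gives $F(X)\in\lambda^n\mathcal A$. Thus $V=e^{X-X^*}$ has the required properties.

Finally assume (R), and write $\bar B=CBC$. Then $C$ is antiunitary, $\bar M=-M$ and $\bar R=R$. The identity $Cm(k)C=-m(-k)$ and the symmetry of $\Sigma$ give
$$
Cp(k)C=p(-k). \tag{11}
$$
By (3), conjugation preserves $\mathcal A$ and acts on symbols by $a\mapsto Ca(\lambda,r,-k)C$. In particular $\bar P=P$.

If $\bar X_n=X_n$, then $\bar D=-D$, so $\bar Y_n$ also solves (8). We may therefore replace $B_n$ by $(B_n+\bar B_n)/2$ at each step. Then $B$, $X$ and $V$ commute with $C$. ∎

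## 5. Proof of the theorem

Set $\Pi=VPV^*$. This is an orthogonal projection in $\mathcal A$, with principal symbol $p$ and range in $\mathfrak D$. Proposition 3 gives $M\Pi\in\mathcal A$ and $\sigma(M\Pi)=\tau mp$. The operator $M_{\rm eff}=\Pi M\Pi\in\mathcal A$ is bounded and symmetric, hence self-adjoint. Moreover,
$$
\Delta:=M\Pi-M_{\rm eff}=V(QV^*MVP)V^*=O(\lambda^\infty).
$$

**(a) Dynamics.** On $\mathfrak D$ we have $[M,\Pi]=\Delta-\Delta^*$. Since $M_{\rm eff}$ commutes with $\Pi$, differentiating $e^{-i(t-s)M}\Pi e^{-isM_{\rm eff}}$ in $s$ gives
$$
(e^{-itM_{\rm eff}}-e^{-itM})\Pi=i\int_0^te^{-i(t-s)M}\,\Delta\,e^{-isM_{\rm eff}}\,ds
$$
as a strong integral. Its norm is at most $|t|\,\|\Delta\|$.

**(b) The source-free condition.** Since $0\notin\Sigma(k)$, the operator $N=\operatorname{Op}\big(\tau^{-1}(mp+q)^{-1}\big)$ belongs to $\mathcal A$. We have $\sigma(M\Pi N)=p$, so $M\Pi N=\Pi+\lambda L$ for some $L\in\mathcal A$. Multiply on the left by $G\Pi$ and use $GM\Pi=0$:
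$$
G\Pi(1+\lambda L)=GM_{\rm eff}N=-G\Delta N=O(\lambda^\infty).
$$
For small $\lambda$, the Neumann series gives $\|(1+\lambda L)^{-1}\|\le2$. Hence $\|\Pi G\|=\|G\Pi\|=O(\lambda^\infty)$.

**(c) The reference space.** Choose $\nu$ orthonormal gradient fields as in (2). They define a $k$-independent isometry $g:\mathbb C^\nu\to\mathfrak h$ whose range lies in every $\ker m(k)$. Since $0\notin\Sigma(k)$, we have $g^*\psi(k)=0$, and so $(\psi-g)^*(\psi-g)=2$. Therefore
$$
s(k)=1-(\psi(k)-g)(\psi(k)-g)^*
$$
satisfies $s=s^*$, $s^2=1$ and $s\psi=g$. This reflection is smooth and periodic in $k$, and $sps=gg^*$.

Choose a constant unitary $J$ on $\mathfrak h$ with $Jgg^*J^*=\pi_{\rm ref}$, and set
$$
U=\operatorname{Op}(Js)\,V^*.
$$
Then $U\in\mathcal A$ is unitary and $U\Pi U^*=1\otimes\pi_{\rm ref}$. Since $\mathcal A$ is an algebra, $UM_{\rm eff}U^*=\operatorname{Op}(h)$ for some $h\in\mathcal S$. Replacing $h$ by $\frac12\pi_{\rm ref}(h+h^*)\pi_{\rm ref}$ does not change this operator.

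Taylor's theorem gives the asymptotic expansion of $h$. Its terms through order $n$ depend only on $B_1,\dots,B_n$ and the given data. They are computed in finitely many steps from (4) and the formula for $b$ in Lemma 2.

**(d) Reality.** Choose $V$ to commute with $C$. Then $C\Pi C=\Pi$ and $CM_{\rm eff}C=-M_{\rm eff}$. Hence $C$ commutes with $e^{-itM_{\rm eff}}$.

It remains to prove (F), for which we follow the idea of [13]. Use coordinates on $\mathbb B$ given by a basis of $\Gamma^*$. Up to a constant factor, the first Chern class of the bundle $\operatorname{ran}p$ is represented by the two-form with coefficients
$$
\kappa_{jl}=\operatorname{tr}\big(p\,[\partial_jp,\partial_lp]\big).
$$
These are purely imaginary, and (11) gives $\kappa_{jl}(-k)=\overline{\kappa_{jl}(k)}=-\kappa_{jl}(k)$. Their integrals over the three coordinate two-tori through $0$ therefore vanish. These integrals determine the class in $H^2(\mathbb B;\mathbb Z)=\mathbb Z^3$, so $c_1=0$.

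A generic smooth section of a complex bundle of rank at least two over a three-manifold has no zeros, because the fibre has real dimension greater than three. Splitting off such sections writes our bundle as a trivial bundle plus a line bundle. That line bundle has $c_1=0$, so it is trivial too. Orthonormalizing a smooth frame gives $\psi$. ∎

## 6. Translation into the notation of [1]

**Operators.** The Zak transform is $\mathcal Zf(k)=e^{-ik\cdot y}\hat f(k)$, and the projection onto source-free fields is $\mathbf P_\lambda=T(1-G)T^{-1}$. Regard $U$ as taking values in $L^2(\mathbb B)\otimes\mathfrak h$, and put
$$
\boldsymbol\Pi_\lambda=T\Pi T^{-1},\qquad\mathbf U_\lambda=UT^{-1}\mathcal Z^{-1},\qquad\mathcal M_{\rm eff}=h.
$$
Then
$$
\mathbf M_{\rm eff}:=\mathcal Z^{-1}\mathbf U_\lambda^{-1}\operatorname{Op}(h)\mathbf U_\lambda\mathcal Z=TM_{\rm eff}T^{-1}.
$$
Under (G) and (F), parts (a) and (c) are the operator statements of [1, Theorem 3.1]. Under (G) and (R), part (d) supplies (F), and we also obtain
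$$
\boldsymbol\Pi_\lambda\mathbf P_\lambda=\boldsymbol\Pi_\lambda+O(\lambda^\infty),\qquad[C,\boldsymbol\Pi_\lambda]=0,\qquad(1-\boldsymbol\Pi_\lambda)e^{-it\mathbf M_\lambda}\boldsymbol\Pi_\lambda=O(\lambda^\infty|t|),
$$
$$
e^{-it\mathbf M_\lambda}\boldsymbol\Pi_\lambda\operatorname{Re}=\operatorname{Re}\,e^{-it\mathbf M_{\rm eff}}\boldsymbol\Pi_\lambda\operatorname{Re}+O(\lambda^\infty|t|),
$$
where $\operatorname{Re}=(1+C)/2$. These are the assertions of [1, Theorem 5.1]. There the time dependence of the error is left implicit, and is the factor $1+|t|$ from [1, Theorem 3.1].

**Symbols.** In [1], symbols are written in the Zak representation, and the effective symbol is expressed as a Moyal product. To state that formula one needs the standard composition theorem [5, Appendices A and B]: semiclassical operator-valued Weyl symbols of orders $d,d'$ with composable values have a semiclassical product $a\sharp b$ of order $d+d'$, and $\operatorname{Op}(a\sharp b)=\operatorname{Op}(a)\operatorname{Op}(b)$. We use it only for this change of notation.

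Let $v$, $\pi=v\sharp p\sharp v^*$ and $u=(Js)\sharp v^*$ be the symbols of $V$, $\Pi$ and $U$ constructed above. The function $e(k)=e^{ik\cdot y}$ is a symbol of order zero, since $\Omega$ is bounded. In the Zak representation, $\Pi$ and $U$ therefore have the symbols
$$
\pi_\lambda=e^*\sharp\pi\sharp e,\qquad u_\lambda=u\sharp e.
$$
These are respectively equivariant and right-covariant in the sense of [1], because $e(k-\gamma^*)=e(k)e^{-i\gamma^*\cdot y}$.

The identity $p=\rho(p+imp)$ and the exponential series show that $v\sharp p\in\rho\sharp\mathcal S$. Thus $\pi_\lambda$ and $u_\lambda^*\pi_{\rm ref}$ have the left factor $(1+iM_0(k))^{-1}$. They are therefore also symbols of order one with values in $\mathcal B(\mathfrak h,\operatorname{dom}M_0(0))$.

Let $\mathcal M_\lambda$ be the Zak symbol of (1). It follows that
$$
\pi_{\rm ref}\,u_\lambda\sharp\mathcal M_\lambda\sharp u_\lambda^*\,\pi_{\rm ref}
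$$
is a well-defined periodic semiclassical symbol. By (c), its quantization is $\operatorname{Op}(h)$. The argument of Lemma 1(2), applied order by order, shows that it has the same expansion as $h$. This is the formula for $\mathcal M_{\rm eff}$ in [1]. Its boldface version differs only by factors $T^{\pm1}$, which cancel.
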